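# A short proof of the Lin–Yang theorem on Marcinkiewicz integrals over non-homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Yang proved that, for a Marcinkiewicz integral on an upper doubling, geometrically doubling metric measure space, boundedness on $L^p$, weak type $(1,1)$ and boundedness from $H^1$ to $L^1$ are equivalent. We give a short proof which, beyond elementary integration theory, uses only the $5r$-covering lemma and Marcinkiewicz interpolation. It needs no BMO-type space, no maximal function and no differentiation theorem. It also shows that geometric doubling can be replaced by separability.

## 1. Introduction

### The theorem

Let $(X,d)$ be a separable metric space with a nonzero Borel measure $\mu$. Balls are open. Each ball $B$ comes with a centre $c_B$ and a radius $r_B$, and $tB=B(c_B,tr_B)$. We assume that $\mu$ is *upper doubling* [Hy], in the form used in [LY]: there is a function $\lambda(x,r)>0$, nondecreasing in $r$, such that

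$$
\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\lambda(x,r),\qquad \lambda(x,r)\le C_\lambda\lambda(y,r)\ \text{ if } d(x,y)\le r. \tag{1}
$$

Let $K$ be a measurable kernel, set to zero on the diagonal, such that

$$
|K(x,y)|\le C_K\frac{d(x,y)}{\lambda(x,d(x,y))}\qquad(x\ne y) \tag{2}
$$

and, for all $y\neq y'$,

$$
\int_{d(x,y)\ge 2d(y,y')}\frac{|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|}{d(x,y)}\,d\mu(x)\le C_K. \tag{3}
$$

The Marcinkiewicz integral is

$$
\mathcal Mf(x)=\bigg(\int_0^\infty\bigg|\int_{d(x,y)<t}K(x,y)f(y)\,d\mu(y)\bigg|^2\frac{dt}{t^3}\bigg)^{1/2}.
$$

Fix $\rho\in(1,\infty)$ and $q\in(1,\infty]$. For balls $B\subset S$ put

$$
\Delta(B,S)=1+\int_{2S\setminus B}\frac{d\mu(x)}{\lambda(c_B,d(x,c_B))}.
$$

A *block* is a function $b=u_1+u_2$ with $\int b\,d\mu=0$, where $u_i\in L^q$ vanishes outside a ball $Q_i$, and $Q_1,Q_2$ lie in a ball $S$. Its *size* is

$$
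\sum_{i=1}^2\Delta(Q_i,S)\,\mu(\rho Q_i)^{1-1/q}\|u_i\|_q .
$$

If $\mu(X)<\infty$, a constant $c$ also counts as a block, of size $|c|\mu(X)$. The size of a block is at least its $L^1$ norm. The space $H^1$ consists of the sums of blocks with summable sizes, normed by the infimum of the total size. This is the space of [LY, Definitions 1.4 and 1.5, Remark 1.3(2)], with each coefficient absorbed into its atom.

**Theorem.** *The following are equivalent.*

- (i) *$\mathcal M$ is bounded on $L^{p_0}$ for some $p_0\in(1,\infty)$.*
- (ii) *$\mathcal M$ is bounded from $L^1$ to $L^{1,\infty}$.*
- (iii) *$\mathcal M$ is bounded on $L^p$ for all $p\in(1,\infty)$.*
- (iv) *$\mathcal M$ is bounded from $H^1$ to $L^1$.*
- (v) *There is $L\ge1$ such that $\int_B\mathcal M1_A\,d\mu\le L\,\mu(\rho B)$ for all balls $B$ and all Borel sets $A\subset B$.*

The equivalence of (i)–(iv) for geometrically doubling $X$ is the main theorem of Lin and Yang [LY, Theorem 1.1]. Such a space is separable, because its balls are totally bounded, so the statement above contains theirs. Their companion result on the $L^\infty$ endpoint [LY, Theorem 1.2] is neither used nor reproved here.

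### Previous work

For measures of polynomial growth on $\mathbb R^n$, Hu, Lin and Yang [HLY] derived the endpoint bounds from $L^2$ boundedness. The only proof of the full equivalence that I know is the one in [LY]. It relies on:

- the Bui–Duong version [BD] of Tolsa's Calderón–Zygmund decomposition, with an $H^1$ estimate for the bad part;
- the spaces RBMO and RBLO, and an $L^\infty\to\mathrm{RBLO}$ estimate;
- an interpolation theorem with $H^1$ and RBMO endpoints, and a sharp maximal function inequality [LY2];
- the independence of $H^1$ from $\rho$ and $q$ [HYY].

Related results for Calderón–Zygmund operators are in [NTV, T1, T2, HLYY, LYY, BD]. The later dyadic approaches [CP, VZ] start from $L^2$ boundedness and require the David–Mattila lattice.

### What is new

We work with truncations of $\mathcal M$ that are bounded a priori. This permits two simplifications.

1. **A simpler decomposition (Lemma 4).** We average all of $f$, not only its large part. The good function is an explicit sum of constants on balls, and we estimate it in $L^2$ by expanding a square. This avoids the differentiation theorem, small doubling balls, bounded overlap, and the inductive construction and weak-$*$ limit of [T2].
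2. **Converses by absorption (Lemma 6).** The decomposition bounds every norm linearly in terms of the $L^2$ norm $N$. Conversely, each hypothesis leads by interpolation to $N\le CN^\theta$ with $\theta<1$, which bounds $N$.

None of the four ingredients listed above is needed. The removal of geometric doubling and the equivalence with (v) are by-products.

Several ideas are borrowed. The vector-valued view of square functions goes back to [BCP]. Lemmas 2 and 3, the stopping rule in Lemma 4, and the transfer of mass to the next doubling ball follow Tolsa [T1, T2]. Unbounded good functions with $L^p$ estimates occur in the dyadic setting in [LMP]. Completing a function to a block by adding distant mass is a classical device, also used in [LY, Lemma 3.3]. Absorbing an a priori finite norm is a standard technique.

### The two results we quote

**Covering lemma** [He, Theorem 1.2]. *Every family of balls with bounded radii has a disjoint subfamily whose fivefold dilates cover the union of the family.* By separability the subfamily is countable.

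An operator $U\ge0$ has *restricted weak type $p$ with constant $R$* if $\mu\{U1_A>s\}\le(R/s)^p\mu(A)$ for all $s>0$ and all sets $A$ of finite measure.

**Marcinkiewicz interpolation, in the Stein–Weiss form** [G, Theorem 1.4.19]. *Let $U\ge0$ be sublinear and bounded, with any norm, on every $L^p$. Suppose it has restricted weak types $p_0\ne p_1$ in $[1,\infty)$ with constants $R_0,R_1$. If $1/p=(1-\theta)/p_0+\theta/p_1$ with $0<\theta<1$, then*

$$
\|U\|_{L^p\to L^p}\le C(p_0,p_1,\theta)\,R_0^{1-\theta}R_1^{\theta}.
$$

Constants in $\lesssim$ depend only on $C_\lambda$, $C_K$, $\rho$, $q$ and the Lebesgue exponents involved. They never depend on the truncation parameter $\varepsilon$.

## 2. Truncation and standard estimates

For $0<r<R$, monotonicity of $\lambda$ gives

$$
\int_{r\le d(x,y)<R}\frac{d\mu(x)}{\lambda(y,d(x,y))}\le\frac{\mu(B(y,R))}{\lambda(y,r)}. \tag{4}
$$

For $R=2r$ the right side is at most $C_\lambda$. In particular $\Delta(S,S)\lesssim1$.

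Fix $0<\varepsilon<1$ and let $\mathcal H=L^2((\varepsilon,1/\varepsilon),dt/t^3)$, with norm written $|\cdot|$. Put

$$
k(x,y)=K(x,y)\,1_{(d(x,y),\infty)}\in\mathcal H,\qquad Tf(x)=\int k(x,y)f(y)\,d\mu(y).
$$

**Lemma 1.** *The kernel $k(x,y)$, and likewise its transpose $k(y,x)$, satisfies*

$$
|k(x,y)|\lesssim\frac1{\lambda(x,d(x,y))}, \tag{5}
$$

$$
\int_{d(x,y)\ge2d(y,y')}|k(x,y)-k(x,y')|\,d\mu(x)\lesssim1, \tag{6}
$$

$$
\int_{d(x,y)<R}|k(x,y)|\,d\mu(x)\lesssim R/\varepsilon. \tag{7}
$$

*Proof.* By (1), the hypotheses (2) and (3) are invariant under transposition, up to a constant. So it suffices to treat $k(x,y)$.

Write $\tau=d(x,y)$. Then $|k(x,y)|\le|K(x,y)|/\max(\tau,\varepsilon)$. This gives (5). It also gives (7), by (2) and (4) applied on the annuli $2^{-n-1}R\le\tau<2^{-n}R$, $n\ge0$.

For (6), let $r=d(y,y')\le\tau/2$ and $\tau'=d(x,y')$. Then $|\tau-\tau'|\le r$ and $\tau'\ge\tau/2$, so

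$$
\begin{aligned}
|k(x,y)-k(x,y')|&\le\frac{|K(x,y)-K(x,y')|}{\tau'}+|K(x,y)|\,\bigg|\int_\tau^{\tau'}\frac{dt}{t^3}\bigg|^{1/2}\\
&\lesssim\frac{|K(x,y)-K(x,y')|}{\tau}+\frac{(r/\tau)^{1/2}}{\lambda(y,\tau)}.
\end{aligned}
$$

Integrate the first term using (3), and the second using (4) on the annuli $2^nr\le\tau<2^{n+1}r$, $n\ge1$. ∎

Since $k(x,y)=0$ when $d(x,y)\ge1/\varepsilon$, estimate (7) and Schur's test show that $T:L^p\to L^p(\mathcal H)$ is bounded for $1\le p\le\infty$. In particular

$$
N=N_\varepsilon:=1+\|T\|_{L^2\to L^2}<\infty .
$$

For $f\in L^p$ we have $|Tf|\uparrow\mathcal Mf$ almost everywhere as $\varepsilon\downarrow0$. Hence **each of (i)–(v) holds for $\mathcal M$ if and only if it holds for $|T|$ uniformly in $\varepsilon$**. Because $T$ is continuous on $L^1$, weak-type bounds need only be checked for functions with bounded support.

Put $a=15\rho^2$ and choose $D\lesssim 1$ with $\lambda(x,ar)\le D\lambda(x,r)$ for all $x,r$. Call a ball $B$ *doubling* if $\mu(aB)<2D\mu(B)$. Such a ball has positive measure.

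**Lemma 2.** *For every ball $B$, one of $aB,a^2B,\dots$ is doubling. The first of these, denoted $\widetilde B$, satisfies $\Delta(B,\widetilde B)\lesssim1$.*

*Proof.* The numbers $\gamma_i=\mu(a^iB)/\lambda(c_B,a^ir_B)$ are at most $1$, and are positive for large $i$. If $a^iB$ is not doubling, then $\gamma_{i+1}\ge2\gamma_i$. So there is a first doubling ball $a^nB$ with $n\ge1$, and $\gamma_1+\dots+\gamma_n\le2\gamma_n\le2$. By (4), applied on the annuli $a^iB\setminus a^{i-1}B$,

$$
\Delta(B,a^nB)\le1+D(\gamma_1+\dots+\gamma_{n+1})\le1+3D.\qquad∎
$$

**Lemma 3.** *Let $b=u_1+u_2$ have integral zero, where $u_i\in L^1$ vanishes outside a ball $Q_i\subset S$. Then*

$$
|Tb|\le\sum_{i=1}^21_{\rho Q_i}|Tu_i|+e,\qquad\text{where}\quad\|e\|_1\lesssim\sum_{i=1}^2\Delta(Q_i,S)\|u_i\|_1 .
$$

*Proof.* Take $e=1_{X\setminus2S}|Tb|+\sum_i1_{2S\setminus\rho Q_i}|Tu_i|$. Outside $2S$ we have

$$
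Tb(x)=\int_S\big(k(x,y)-k(x,c_S)\big)b(y)\,d\mu(y),
$$

so (6) gives $\int_{X\setminus2S}|Tb|\,d\mu\lesssim\|b\|_1$.

If $x\notin\rho Q_i$ and $y\in Q_i$, then $d(x,y)\ge(1-1/\rho)\,d(x,c_{Q_i})$. By (5) and (1),

$$
|Tu_i(x)|\lesssim\frac{\|u_i\|_1}{\lambda(c_{Q_i},d(x,c_{Q_i}))}.
$$

Integrate this over $2S\setminus\rho Q_i$. ∎

## 3. The decomposition

**Lemma 4.** *Let $f\in L^1$ have bounded support, and let $\ell>0$ satisfy $\ell\mu(X)>\|f\|_1$. There are countably many balls $B_j$ and a partition of $\{f\ne0\}$ into sets $A_j\subset B_j$ with the following properties. Put*

$$
S_j=\widetilde{B_j},\qquad f_j=f1_{A_j},\qquad g_j=\frac{1_{S_j}}{\mu(S_j)}\int f_j\,d\mu,\qquad g=\sum_jg_j,
$$

*and $J=\{j:r_{B_j}>\varepsilon\}$. Then*

$$
\sum_{j\in J}\mu(\rho^2B_j)\le\frac{\|f\|_1}{\ell},\qquad\|g\|_2^2\lesssim\ell\|f\|_1, \tag{8}
$$

*and, almost everywhere,*

$$
|Tf|\le|Tg|+\sum_{j\in J}1_{\rho B_j}|Tf_j|+\sum_j1_{\rho S_j}|Tg_j|+e,\qquad\text{where}\quad\|e\|_1\lesssim\|f\|_1 . \tag{9}
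$$

*Proof.* Let $A=\{f\ne0\}$. Call a ball $B$ centred in $A$ *heavy* if

$$
\int_{\frac15B}|f|\,d\mu>\ell\,\mu(\rho^2B).
$$

Heavy balls have bounded radii. Indeed, some fixed ball has measure greater than $\|f\|_1/\ell$, and since $A$ is bounded, every sufficiently large ball centred in $A$ contains it.

For $y\in A$, let $B_y$ be a heavy ball centred at $y$ whose radius exceeds half the supremum of all such radii. If there is no heavy ball centred at $y$, let $B_y=B(y,\varepsilon)$. The covering lemma, applied to the balls $\frac15B_y$, selects balls $B_j$ that cover $A$ and for which the balls $\frac15B_j$ are disjoint. Put $A_j=(A\cap B_j)\setminus\bigcup_{i<j}B_i$.

For $j\in J$ the ball $B_j$ is heavy. Summing over $J$ gives the first estimate in (8).

By the choice of $B_y$, no ball $15S_j$ is heavy. Since $S_j$ is doubling,

$$
\int_{3S_j}|f|\,d\mu\le\ell\,\mu(aS_j)\le2D\ell\,\mu(S_j).
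$$

If $S_i$ meets $S_j$ and $r_{S_i}\le r_{S_j}$, then $A_i\subset S_i\subset3S_j$. Also $\|g_i\|_1\le\|f_i\|_1$. Therefore

$$
\|g\|_2^2\le2\sum_j\ \sum_{i:\,r_{S_i}\le r_{S_j}}\int|g_i||g_j|\,d\mu\le2\sum_j\frac{\|f_j\|_1}{\mu(S_j)}\int_{3S_j}|f|\,d\mu\le4D\ell\|f\|_1 .
$$

Finally, $f=g+\sum_j(f_j-g_j)$ in $L^1$, so $|Tf|\le|Tg|+\sum_j|T(f_j-g_j)|$. Apply Lemma 3 to $f_j-g_j$ with $Q_1=B_j$ and $Q_2=S=S_j$. By Lemma 2, the error has $L^1$ norm $\lesssim\|f_j\|_1$. If $j\notin J$, then (7) with $R=(\rho+1)\varepsilon$ gives $\int_{\rho B_j}|Tf_j|\,d\mu\lesssim\|f_j\|_1$, so this term can also be put into $e$. This proves (9). ∎

## 4. Comparison with the $L^2$ norm

**Lemma 5.** *The norms of $T$ from $L^1$ to $L^{1,\infty}$, on $L^p$ for each $1<p<\infty$, and from $H^1$ to $L^1$ are all $\lesssim N$.*

*Proof.* **Weak type.** Let $f\in L^1$ have bounded support, let $s>0$, and put $\ell=s/N$. If $\ell\mu(X)\le\|f\|_1$, then $\mu(X)\le N\|f\|_1/s$ and there is nothing to prove. Otherwise apply Lemma 4. By Cauchy–Schwarz and the doubling property of $S_j$,

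$$
\int_{\rho S_j}|Tg_j|\,d\mu\le\mu(\rho S_j)^{1/2}N\|g_j\|_2\lesssim N\|f_j\|_1 .
$$

The first sum in (9) vanishes outside a set of measure at most $\|f\|_1/\ell$. Chebyshev's inequality for the other terms gives

$$
\mu\{|Tf|>s\}\lesssim\Big(\frac1\ell+\frac{N^2\ell}{s^2}+\frac Ns\Big)\|f\|_1=\frac{3N}{s}\|f\|_1 .
$$

**$L^p$ bounds.** Interpolation gives the bound for $1<p\le2$. The adjoint

$$
T^*h(x)=\int\langle h(y),k(y,x)\rangle_{\mathcal H}\,d\mu(y)
$$

has the same $L^2$ norm, and its kernel satisfies (5)–(7). Lemmas 3 and 4 and the preceding paragraph therefore apply verbatim to $T^*$ and $\mathcal H$-valued functions. Hence $T^*$ has weak $(1,1)$ norm $\lesssim N$, and so $L^p$ norm $\lesssim N$ for $1<p\le2$. (Scalar interpolation suffices: write $h=|h|v$ with $|v|=1$ and consider $\varphi\mapsto|T^*(\varphi v)|$.) Duality gives the bound for $T$ when $p>2$.

**$H^1$ bound.** Let $b=u_1+u_2$ be a block and put $p=\min(q,2)$. By Hölder's inequality and the $L^p$ bound,

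$$
\|u_i\|_1+\int_{\rho Q_i}|Tu_i|\,d\mu\lesssim N\mu(\rho Q_i)^{1-1/p}\|u_i\|_p\le N\mu(\rho Q_i)^{1-1/q}\|u_i\|_q .
$$

Lemma 3 now gives $\|Tb\|_1\lesssim N\cdot\operatorname{size}(b)$. For a constant block the same bound follows from Cauchy–Schwarz. It passes to sums of blocks because $T$ is continuous on $L^1$. ∎

**Lemma 6.** *If $|T|$ has restricted weak type $p$ with constant $R$ for some $p\in[1,\infty)\setminus\{2\}$, then $N\lesssim1+R$.*

*Proof.* Take $p_1=3$ if $p<2$, and $p_1=3/2$ if $p>2$. By Lemma 5, the $L^{p_1}$ norm of $T$ is $\lesssim N$. Interpolating between $p$ and $p_1$ gives

$$
N\le1+CR^{1-\theta}N^\theta
$$

for some $\theta=\theta(p)\in(0,1)$. Since $1\le N<\infty$, we may divide by $N^\theta$ to obtain $N^{1-\theta}\le1+CR^{1-\theta}$. ∎

## 5. Proof of the theorem

Consider the condition

$$
\sup_{0<\varepsilon<1}N_\varepsilon<\infty. \tag{$*$}
$$

By Lemma 5, $(*)$ implies (i)–(iv). By Lemma 6, each of (i) and (ii) implies $(*)$; for $p_0=2$ this is immediate. Trivially (iii) implies (i). It remains to prove that (iv) implies (v) and that (v) implies $(*)$.

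### (iv) implies (v)

Let $\Lambda\ge1$ bound the norm in (iv). Let $A\subset B$ with $\mu(A)>0$, and put $m=\mu(\rho B)$. We show that $\int_B|T1_A|\,d\mu\lesssim\Lambda m$. Note that the size of a block is at most $\sum_i\Delta(Q_i,S)\mu(\rho Q_i)\|u_i\|_\infty$.

*Case 1: $\mu(X)>2m$.* Let $B'$ be the last of the balls $2^i\rho B$, $i\ge0$, with measure at most $2m$. Put $S=\widetilde{B'}$ and $G=S\setminus\rho B$. Since $S\supset2B'$, we have $\mu(S)>2m$, and so $\mu(G)\ge\mu(S)/2\gtrsim\mu(\rho S)$. By (4), (1) and Lemma 2,

$$
\Delta(B,S)\le\frac{2m}{\lambda(c_B,r_B)}+\Delta(B',S)\lesssim1 .
$$

Put $\psi=\mu(A)1_G/\mu(G)$. Then $1_A-\psi$ is a block of size $\lesssim m$, with $Q_1=B$ and $Q_2=S$.

For $x\in B$ and $y\in G$ we have $d(x,y)\ge(\rho-1)r_B$, so $\lambda(x,d(x,y))\gtrsim\lambda(x,2r_B)\ge\mu(B)$. Thus (5) gives $|T\psi|\lesssim\mu(A)/\mu(B)\le1$ on $B$. Consequently

$$
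\int_B|T1_A|\,d\mu\le\|T(1_A-\psi)\|_1+\int_B|T\psi|\,d\mu\lesssim\Lambda m .
$$

*Case 2: $\mu(X)\le2m$.* For any ball $S\supset B$, the function $1_A-\mu(A)1_S/\mu(S)$ is a block of size $\lesssim m$, with $Q_1=Q_2=S$. As $S$ increases to $X$, it converges in $L^1$ to $1_A-c$, where $c=\mu(A)/\mu(X)$. Hence $\|T(1_A-c)\|_1\lesssim\Lambda m$. The constant $c$ is a block of size $\mu(A)\le m$, so $\|T1_A\|_1\lesssim\Lambda m$.

### (v) implies $(*)$

We claim that for every bounded Borel set $A$ and all $s,\ell>0$,

$$
\mu\{|T1_A|>s\}\lesssim\Big(\frac{N^2\ell}{s^2}+\frac{L}{\ell s}\Big)\mu(A). \tag{10}
$$

If $\ell\ge1$, this follows from the $L^2$ bound. If $\ell\mu(X)\le\mu(A)$, letting $B$ increase to $X$ in (v) gives $\|T1_A\|_1\le L\mu(X)\le L\mu(A)/\ell$, and (10) follows again.

In the remaining case apply Lemma 4 to $f=1_A$. Here $f_j=1_{A_j}$ and $g_j=\mu(A_j)1_{S_j}/\mu(S_j)$. Applying (v) to the balls $\rho B_j$ and $\rho S_j$ gives

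$$
\sum_{j\in J}\int_{\rho B_j}|Tf_j|\,d\mu\le L\sum_{j\in J}\mu(\rho^2B_j)\le\frac{L\mu(A)}{\ell},
$$

$$
\sum_j\int_{\rho S_j}|Tg_j|\,d\mu\le L\sum_j\mu(A_j)\frac{\mu(\rho^2S_j)}{\mu(S_j)}\lesssim L\mu(A).
$$

Since $\ell<1\le L$, inequality (9) bounds $|T1_A|$ by $|Tg|$ plus a function of $L^1$ norm $\lesssim L\mu(A)/\ell$. By (8), $\|Tg\|_2^2\lesssim N^2\ell\mu(A)$. Chebyshev's inequality proves (10).

Now choose $\ell=\sqrt{Ls}/N$ in (10):

$$
\mu\{|T1_A|>s\}\lesssim NL^{1/2}s^{-3/2}\mu(A).
$$

So $|T|$ has restricted weak type $3/2$ with constant $\lesssim N^{2/3}L^{1/3}$. As $N,L\ge1$, Lemma 6 gives $N\lesssim N^{2/3}L^{1/3}$. Hence $N\lesssim L$, uniformly in $\varepsilon$. This is $(*)$, and the theorem is proved. ∎

## References

[BCP] A. Benedek, A. P. Calderón and R. Panzone, Convolution operators on Banach space valued functions, *Proc. Nat. Acad. Sci. USA* 48 (1962).

[BD] T. A. Bui and X. T. Duong, Hardy spaces, regularized BMO spaces and the boundedness of Calderón–Zygmund operators on non-homogeneous spaces, *J. Geom. Anal.* 23 (2013).

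[CP] J. M. Conde-Alonso and J. Parcet, Nondoubling Calderón–Zygmund theory: a dyadic approach, arXiv:1604.03711.

[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[HLY] G. Hu, H. Lin and Da. Yang, Marcinkiewicz integrals with non-doubling measures, *Integral Equations Operator Theory* 58 (2007).

[Hy] T. Hytönen, A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa, *Publ. Mat.* 54 (2010); arXiv:0909.3231.

[HLYY] T. Hytönen, S. Liu, Da. Yang and Do. Yang, Boundedness of Calderón–Zygmund operators on non-homogeneous metric measure spaces, *Canad. J. Math.* 64 (2012); arXiv:1011.2937.

[HYY] T. Hytönen, Da. Yang and Do. Yang, The Hardy space $H^1$ on non-homogeneous metric spaces, *Math. Proc. Cambridge Philos. Soc.* 153 (2012); arXiv:1008.3831.

[LY] H. Lin and Da. Yang, Equivalent boundedness of Marcinkiewicz integrals on non-homogeneous metric measure spaces, *Sci. China Math.* 57 (2014); arXiv:1308.5869.

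[LY2] H. Lin and Da. Yang, An interpolation theorem for sublinear operators on non-homogeneous metric measure spaces, *Banach J. Math. Anal.* 6 (2012).

[LYY] S. Liu, Da. Yang and Do. Yang, Boundedness of Calderón–Zygmund operators on non-homogeneous metric measure spaces: equivalent characterizations, *J. Math. Anal. Appl.* 386 (2012).

[LMP] L. D. López-Sánchez, J. M. Martell and J. Parcet, Dyadic harmonic analysis beyond doubling measures, *Adv. Math.* 267 (2014); arXiv:1211.6291.

[NTV] F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calderón–Zygmund operators on nonhomogeneous spaces, *Internat. Math. Res. Notices* (1998); arXiv:math/9711210.

[T1] X. Tolsa, BMO, $H^1$, and Calderón–Zygmund operators for non doubling measures, *Math. Ann.* 319 (2001).

[T2] X. Tolsa, A proof of the weak $(1,1)$ inequality for singular integrals with non doubling measures based on a Calderón–Zygmund decomposition, *Publ. Mat.* 45 (2001); arXiv:math/0002221.

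[VZ] A. Volberg and P. Zorin-Kranich, Sparse domination on non-homogeneous spaces with an application to $A_p$ weights, arXiv:1606.03340.
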